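\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\SP}{\ensuremath{\llbracket SP\rrbracket}}
\newcommand{\pin}{p_{\rm in}}
\newcommand{\qin}{q_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\Hout}{H_{\rm out}}

\begin{document}

\title[Number and positions of transonic shocks]{On the Number and the Positions of Transonic Shocks for Steady Isothermal Euler Flows in a Flat Nozzle under Arbitrary Vertical Gravity}
\author{Claude}
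\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transonic shocks for 2-D steady isothermal Euler flows in a horizontal flat nozzle under vertical gravity, when the incoming flow and the exit pressure differ by $O(\sigma)$ from those of a normal shock. The gravity $g\ge0$ and the length of the nozzle are arbitrary, and $\sigma$ need not be small relative to $g$. We derive an explicit equation for the position of the shock, which is quadratic in the perturbation. If its roots are simple and lie inside the nozzle, there are exactly as many transonic shock solutions as roots. The count is not restricted to solutions near the normal shock. It rests on an a priori estimate which assumes no uniform distance from the sonic state, from stagnation, or from the exit.

This corrects and extends a theorem of Fang and Gao, stated for small $g$ and $\sigma\le g^3$, and answers their uniqueness question for nondegenerate data. We show that their data admit no solution with the prescribed exit pressure, and that their construction concerns a different exit condition. For that condition we extend their existence result to all $g>0$ and $\sigma\le cg$.
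\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supersonic stream of isothermal gas enters the horizontal nozzle $\D=(0,L)\times(0,1)$ and has to leave it against a high prescribed pressure. Following Courant and Friedrichs \cite{CF}, one expects the gas to be compressed by a shock. We ask for which data such a shock exists, where it stands, and how many solutions there are.

The flow obeys
\begin{equation}\label{euler}
\begin{aligned}
&\partial_x(\rho u)+\partial_y(\rho v)=0,\\
&\partial_x(\rho u^2+p)+\partial_y(\rho uv)=0,\\
&\partial_x(\rho uv)+\partial_y(\rho v^2+p)=-\rho g,
\end{aligned}
\end{equation}
with $p=\rho$, so that the speed of sound is $1$. On a front $x=\varphi(y)$ the Rankine--Hugoniot (R-H) conditions read
\begin{equation}\label{RH}
[\rho u]=\varphi'[\rho v],\qquad [\rho u^2+p]=\varphi'[\rho uv],\qquad[\rho uv]=\varphi'[\rho v^2+p].
\end{equation}
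We write $(u,v)=q(\cos\theta,\sin\theta)$ and $U=(p,\theta,q)$, and we fix an exponent $\beta>2$.

\medskip
\noindent\textbf{The free boundary problem \SP.}
Given $\pin,\qin,\Pout$, find $\varphi\in C^1[0,1]$ with $0<\varphi<L$, and states $U_\pm$ in $\D_\pm=\D\cap\{\pm(x-\varphi(y))>0\}$, such that:
\begin{enumerate}
\item $U_-\in C^1(\overline{\D_-})$, $U_+\in C^0(\overline{\D_+})$ and $p_+,\theta_+\in W^{1,\beta}(\D_+)$;
\item $p_\pm>0$, $|\theta_\pm|<\pi/2$, $q_->1$ and $0<q_+<1$ on the closed domains;
\item \eqref{euler} holds in the sense of distributions in $\D_\pm$, and \eqref{RH} holds on the front;
\item $U_-=(\pin,0,\qin)$ on $x=0$, $\theta_\pm=0$ on the walls $y=0,1$, and
\begin{equation}\label{exit}
p_+(L,y)=\Pout(y).
\end{equation}
\end{enumerate}
Any such triple $(U_-,U_+,\varphi)$ is called a \emph{solution}. No quantitative bound is part of this definition.

\subsection{Steady normal shock solutions}
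Let $p_0>0$, $q_0>1$ and $\mu:=q_0^2-1$. The states
\[
\bar U_-=(\bar p_-,0,q_0),\qquad \bar U_+=(\bar p_+,0,q_0^{-1}),\qquad \bar p_-=p_0e^{-gy},\quad \bar p_+=q_0^2\bar p_-,
\]
solve \eqref{euler}. They can be joined by a normal shock at any abscissa \cite{FG}. The position of a perturbed shock must therefore be selected by the perturbation.

\subsection{The small perturbation problem and the main results}
Let $0\le g\le G$, $\sigma>0$, and
\begin{equation}\label{data}
\begin{gathered}
\pin=\bar p_-+\sigma P_I,\qquad \qin=q_0+\sigma Q_I,\qquad \Pout=\bar p_++\sigma P_O,\\
\|(P_I,Q_I,P_O)\|_{C^2[0,1]}\le K,\qquad a'(0)=a'(1)=0,\quad\text{where } a:=P_I/\bar p_- .
\end{gathered}
\end{equation}
The condition on $a$ is the corner compatibility condition for the supersonic flow. The numbers $G$ and $K$ are arbitrary, and $P_I,Q_I,P_O$ may depend on $g$ and $\sigma$. Unless stated otherwise, positive constants $c,C,\sigma_0$ and the symbol $O(\cdot)$ depend only on $p_0,q_0,L,G,K,\beta$. A subscript $\delta$ indicates a further dependence on $\delta$.

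Let $\dot h\in C^2(\overline\D)$ solve the linear wave problem
\begin{equation}\label{wave}
\mu\dot h_{xx}=\dot h_{yy}-g\dot h_y,\qquad \dot h_y|_{y=0,1}=0,\qquad (\dot h,\dot h_x)|_{x=0}=(a,0).
\end{equation}
For $0\le\xi\le L$ define
\begin{align}
V(\xi,y)&:=\frac{\mu^2}{q_0^3}\big(\dot h(\xi,y)-a(y)\big)+\Big(2-\frac1{q_0^2}\Big)Q_I(y)+q_0\Big(a-\frac{P_O}{\bar p_+}\Big)(y),\label{V}\\
\cR(\xi)&:=\int_0^1\bar p_+(y)\,V(\xi,y)^2\,dy,\label{R}\\
\cP&:=\frac1{\sigma^2}\int_0^1\Big\{\pin\Big(\qin^2-\frac{2\qin}{q_0}+1\Big)-\frac{\mu}{q_0^2}\Pout\Big\}\,dy.\label{P}
\end{align}
Clearly $\|\cR\|_{C^1[0,L]}\le C$.

The number $\cP$ arises as follows. The walls are flat and the force is vertical, so $\int_0^1\rho u\,dy$ and $\int_0^1(\rho u^2+p)\,dy$ take the same values at $x=0$ and at $x=L$. Expanding the square gives the exact identity
\begin{equation}\label{identity}
\int_0^1 p\,\big(u-q_0^{-1}\big)^2(L,y)\,dy=\sigma^2\cP-\frac{\mu}{q_0^2}\int_0^1\big(p(L,y)-\Pout(y)\big)\,dy .
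\end{equation}
It holds whatever the exit pressure is. Under \eqref{exit} its last term vanishes.

Our first theorem applies to every solution.

\begin{thm}\label{thmA}
Assume \eqref{data} and $\sigma\le\sigma_0$. Let $(U_-,U_+,\varphi)$ be any solution of \SP, and let $d:=L-\max\varphi$. Then
\begin{equation}\label{apriori}
\|U_+-\bar U_+\|_{C^0(\overline{\D_+})}+\|\varphi'\|_{C^0}+|\cR(\varphi(0))-\cP|\le\frac{C\sigma}{d+\sqrt\sigma}\le C\sqrt\sigma .
\end{equation}
In particular, there is no solution unless $\min\cR-C\sqrt\sigma\le\cP\le\max\cR+C\sqrt\sigma$.
\end{thm}

The second theorem shows that this condition is asymptotically sufficient, and counts the solutions.

\begin{thm}\label{thmB}
Assume \eqref{data}. For every $\delta>0$ there is $\sigma_\delta>0$ such that the following holds for all $g\in[0,G]$ and $\sigma\le\sigma_\delta$.
\begin{enumerate}
\item[(i)] If $\min\cR+\delta\le\cP\le\max\cR-\delta$, then \SP\ has a solution with
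\begin{equation}\label{small}
\|(p_+-\bar p_+,\theta_+)\|_{W^{1,\beta}(\D_+)}+\|q_+-q_0^{-1}\|_{C^0}+\|\varphi'\|_{C^0}\le C_\delta\sigma .
\end{equation}
\item[(ii)] Suppose that for all $\xi\in[0,L]$,
\begin{equation}\label{nondeg}
|\cR(\xi)-\cP|\le\delta\quad\Longrightarrow\quad \delta\le\xi\le L-\delta\ \text{ and }\ |\cR'(\xi)|\ge\delta .
\end{equation}
Then \SP\ has exactly as many solutions as the equation $\cR(\xi)=\cP$ has roots. Each root $\bar\xi$ corresponds to one solution, which satisfies \eqref{small} and $\|\varphi-\bar\xi\|_{C^1}\le C_\delta\sigma$.
\end{enumerate}
\end{thm}

We now compare these results with those of Fang and Gao \cite{FG}. All references are to the arXiv version of that paper. They take $Q_I=0$, a positive decreasing $a$, and
\begin{equation}\label{FGdata}
\Pout=q_0^2\big(\pin+g\sigma P_E\big).
\end{equation}
Their hypothesis $\cR^\natural_{g\sigma}(\xi_1)<\cP^\natural_{g\sigma}<\cR^\natural_{g\sigma}(0)=0$ forces $\int_0^1P_E\,dy<0$. Their Theorem 1.8 asserts that \SP\ is then solvable for small $g$ and $\sigma\le g^3$.

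Let $e_0,e_1,\dots$ be the Neumann eigenfunctions of $-\partial_y^2+g\partial_y$, orthonormal in $L^2(e^{-gy}dy)$. The eigenvalues are $0$ and $n^2\pi^2+g^2/4$, $n\ge1$. Write $a=\sum a_ne_n$ and set
\begin{equation}\label{R0}
\cR_0(\xi):=\frac{p_0\mu^4}{q_0^4}\sum_{n\ge1}a_n^2(1-\cos\lambda_n\xi)^2,\qquad \lambda_n:=\sqrt{\frac{n^2\pi^2+g^2/4}{\mu}} .
\end{equation}

\begin{cor}\label{cor}
Assume \eqref{data}, with $Q_I=0$, and let $P_E\in C^2[0,1]$.
\begin{enumerate}
\item[(i)] For the exit pressure \eqref{FGdata}, \SP\ has no solution if $\sigma\le\min\{\sigma_0,\,cg|\int_0^1P_E\,dy|\}$. If $\int_0^1P_E\,dy\ne0$ and $g$ is small, this covers the whole range $\sigma\le g^3$.
\item[(ii)] Fix any $g\ge0$, any nonconstant $a$, and $P_E$. Let $\Pout=q_0^2(\pin+\sigma^2P_E)$, so that $\cP=-\mu\int_0^1P_E\,dy$. For all sufficiently small $\sigma$, there is no solution if $\cP\notin[0,\max\cR_0]$, and at least one if $\cP\in(0,\max\cR_0)$. If $\cP\neq\cR_0(L)$ is a regular value of $\cR_0$, the number of solutions equals the number of roots of $\cR_0=\cP$ in $[0,L]$.
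\end{enumerate}
\end{cor}

\begin{rem}\label{remFG}
By (i), Theorem 1.8 of \cite{FG} does not hold as stated in the class defined above, which includes the class used there. For solutions with $U_+-\bar U_+=O(\sigma)$ this can be read off directly from \eqref{identity}: the left side is $O(\sigma^2)$, while the right side is $\mu g\sigma|\int_0^1 P_E\,dy|$.

The discrepancy enters when the exit pressure is rewritten in Lagrangian coordinates. The formula for $P_e^\sharp$ in \cite[\S2.1]{FG} replaces $\int_0^y\Pout$ by $q_0\int_0^y\rho u$, which is correct only if $u\equiv q_0^{-1}$ at the exit. In the original variables, the condition imposed there is
\begin{equation}\label{exitsharp}
p_+(L,y)=\Pout(y)+g\int_0^y\big(\Pout(y')-q_0\,\rho_+u_+(L,y')\big)\,dy' .
\end{equation}
The extra term has size $g\sigma$, which is the order at which the shock is located in \cite{FG}.
\end{rem}

For the condition \eqref{exitsharp}, too, the smallness of $g$ can be removed, and $\sigma\le g^3$ can be relaxed to $\sigma\le cg$. Put
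\[
\cP^\sharp:=\frac{\sigma}{g}\,\cP,\qquad
\cR^\sharp(\xi):=-\frac{\mu}{q_0}\int_0^1\bar p_+(y)\int_0^ye^{gq_0^2(y-y')}V(\xi,y')\,dy'\,dy .
\]

\begin{thm}\label{thmC}
Assume \eqref{data}, $0<g\le G$ and $\min\cR^\sharp+\delta\le\cP^\sharp\le\max\cR^\sharp-\delta$. If $\sigma\le c_\delta\, g$, then \SP\ with \eqref{exit} replaced by \eqref{exitsharp} has a solution. It satisfies \eqref{small} and $|\cR^\sharp(\varphi(0))-\cP^\sharp|\le C_\delta\sigma/g$.
\end{thm}

For the data \eqref{FGdata} and small $g$, this gives back the criterion of \cite{FG}; see Remark \ref{remlimit}.

\begin{rem}
Both uniqueness and non-uniqueness occur in Corollary \ref{cor}(ii). By \eqref{wave}, $\cR_0'(\xi)/\xi^3$ tends to a positive multiple of $\int_0^1 e^{-gy}(a''-ga')^2dy>0$ as $\xi\to0$. In a short nozzle there is therefore exactly one solution when $0<\cP<\cR_0(L)$. If $a=e_1$ and $L=n\pi/\lambda_1$, there are exactly $n$ solutions when $0<\cP<\max\cR_0$. Thus Theorem \ref{thmB}(ii) answers, for nondegenerate data, the uniqueness question raised in \cite[Remark 2.7]{FG}. We do not count the solutions at critical values of $\cR$, in particular when $\cR$ is constant. Note also that the mechanism persists for $g=0$: it is the nonuniformity of the incoming pressure that locates the shock.
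\end{rem}

There are two main difficulties. The first is that, by \eqref{identity}, the solvability condition of the linearized problem does not involve the position of the shock. One has to go to order $\sigma^2$. The same identity expresses this order through first order quantities. We also use the unknown $h=\ln p+gy$, in which the background states are constant and the linearized elliptic and hyperbolic parts decouple for every $g$.

The second difficulty is to control an arbitrary solution. Its equations may be nearly degenerate, and its subsonic region may be arbitrarily thin. We use the Jacobian of the map $(h,\theta)$ and the geometry of the shock polar. A nodal property of $\theta$ yields a Poincar\'e inequality on vertical segments, which survives in thin regions. Finally, two quadratic terms cancel in the exit velocity. This extends the position equation to shocks arbitrarily close to the exit.

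Transonic shocks in nozzles have a large literature; see \cite{ChF,LXY} and the references in \cite{FG}. For flat ducts, Chen \cite{Ch} and Chen--Yuan \cite{CY} let the shock pass through a given point and prescribe the exit pressure up to a constant. We use this device as an intermediate step. Fang--Xin \cite{FX} introduced the idea of locating the shock by a solvability condition, and we adopt the function spaces of \cite{FX,FG}. Their approach has since been extended to large swirl \cite{FGXZ1}, rotation \cite{Z}, and small horizontal forces in three dimensions \cite{WY}. Fang--Gao--Xiang--Zhao \cite{FGXZ2} prove existence for polytropic gases with large gravity, under an upper bound on $gL$. These works construct solutions near a background flow, at a position given by a linearized problem.

Less is known without a smallness assumption on the solution. Fang--Liu--Yuan \cite{FLY} used the shock polar and maximum principles to prove uniqueness up to translation, for uniform data without gravity. Fang--Gao--Xiang \cite{FGX} proved uniqueness in a slightly expanding nozzle without gravity. They assume that the flow is uniformly subsonic and that the pressure on the shock stays uniformly above the critical pressure of the polar. Theorem \ref{thmA} needs neither assumption. Its proof borrows the use of the polar from these papers. It also uses the classical Jacobian estimate for planar elliptic systems \cite[Ch.~12]{GT}, and logarithmic truncations and level sets in the manner of De Giorgi, Moser and Stampacchia.

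\subsection{Outline of the paper}
Section 2 reformulates the equations and the R-H conditions and treats the supersonic flow. Section 3 solves a linear elliptic problem. Theorem \ref{thmA} is proved in Section 4. In Section 5 we construct one flow for each position of the foot of the shock. Section 6 determines this position and proves the remaining results. Throughout, $\sigma$ is small.

\section{The Lagrange transformation and the supersonic flow}

\subsection{Reformulation by the Lagrange transformation}
Set
\[
h:=\ln p+gy,\quad B:=\tfrac12q^2+h,\quad \bar h_-:=\ln p_0,\quad\bar h_+:=\ln(p_0q_0^2),\quad m:=\pin\qin .
\]
Behind the shock we write $H:=h-\bar h_+$. Then \eqref{exit} reads $H=\Hout:=\ln(\Pout/\bar p_+)$. We extend $\Hout$ so that $\|\Hout\|_{C^2(\mathbb R)}\le C\sigma$.

We label each streamline by its height $z$ at the entrance, that is, $m(z)\,dz=\rho u\,dy-\rho v\,dx$. Since $\rho u>0$, the pair $(x,z)\in[0,L]\times[0,1]$ is a bi-Lipschitz coordinate system, of class $C^1$ on each side of the shock. The height $y=Y(x,z)$ satisfies
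\begin{equation}\label{Y}
Y_x=\tan\theta,\qquad Y_z=\frac1{N\cos\theta},\qquad N:=\frac{\rho q}{m}=\frac{q\,e^{h-gY}}{m(z)} .
\end{equation}
Each equation in \eqref{euler} prescribes the exterior derivative of a continuous 1-form, and is thus preserved by $C^1$ changes of variables. On each side of the shock we obtain
\begin{equation}\label{cons}
\partial_x\frac1{N\cos\theta}=\partial_z\tan\theta,\qquad m\,\partial_x\Big(u+\frac1u\Big)=\partial_z(p\tan\theta),\qquad m\,v_x+p_z=-\frac{gm}u .
\end{equation}
The first equation gives $q_x\in L^\beta$, so the chain rule applies. The third equation becomes $qv_x+Nh_z=0$, and the second then becomes $B_x=0$. Hence, given \eqref{Y}, the system \eqref{cons} is equivalent to $B=B(z)$ together with
\begin{equation}\label{lag}
\begin{aligned}
\cE_1&:=Nh_z+q^2\cos\theta\,\theta_x-\sin\theta\,h_x=0,\\
\cE_2&:=N\theta_z-(q^{-2}-1)\cos\theta\,h_x-\sin\theta\,\theta_x-g\sin\theta=0 .
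\end{aligned}
\end{equation}
If only $B_x=0$ and $Y_x=\tan\theta$ are known, then $\partial_x\ln N=-(q^{-2}-1)h_x-g\tan\theta$, and so
\begin{equation}\label{closed}
\partial_z\tan\theta-\partial_x\frac1{N\cos\theta}=\frac{\cE_2}{N\cos^2\theta}.
\end{equation}
Let $\partial_e$ and $\partial_n$ be the derivatives in the $(x,y)$-plane along $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. Then \eqref{lag} reads
\begin{equation}\label{natural}
\partial_nh+q^2\partial_e\theta=0,\qquad \partial_n\theta-(q^{-2}-1)\partial_eh=g\sin\theta .
\end{equation}

\subsection{Reformulation of the R-H conditions}
Let $\nu=(\cos\omega,\sin\omega)$, $|\omega|<\pi/2$, be the normal to the front, and let $u_\nu$ be the normal velocity. Where $u_\nu^-\neq0$, \eqref{RH} says that $\rho u_\nu$, the tangential velocity and $u_\nu+1/u_\nu$ do not jump. Since $q_->q_+$, it follows that $u_\nu^-u_\nu^+=1$ and $|u_\nu^-|>1$ there. At $y=0$ we have $u_\nu^->0$. By continuity, $u_\nu^->1$ on the whole front.

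Put $t:=\theta_--\omega$ and $s:=q_-^2\cos^2t>1$. Then \eqref{RH} is equivalent to $\varphi'=\tan(t-\theta_-)$ and
\begin{equation}\label{polar}
h_+=h_-+\ln s,\qquad\theta_+=\theta_-+\Theta(t,q_-),\qquad B_+=B_--\Lambda(s),
\end{equation}
where
\[
\Theta(t,q_-):=\arctan(s\tan t)-t,\qquad \Lambda(s):=\tfrac12(s-s^{-1})-\ln s .
\]
We note that
\begin{equation}\label{polar2}
q_+^2=q_-^2-s+s^{-1},\qquad \Lambda'(s)=\frac{(s-1)^2}{2s^2},\qquad\partial_t\Theta(0,q_0)=\mu .
\end{equation}
The mass flux through the front is positive. In Lagrangian coordinates the front is therefore a $C^1$ graph $x=\psi(z)$, with $\psi(0)=\varphi(0)$ and
\begin{equation}\label{psi}
\psi'=\frac{\sin(t-\theta_-)}{N_-\cos t}.
\end{equation}
Every streamline crosses the front exactly once. Consequently, with $s=s(z)$ evaluated on the front,
\begin{equation}\label{uexit}
u(L,z)=\cos\theta(L,z)\,\sqrt{2\big(B_-(z)-\Lambda(s)-h(L,z)\big)} .
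\end{equation}

\subsection{The supersonic flow}
\begin{lem}\label{super}
There is a supersonic flow $U_-$ in the whole nozzle which satisfies the entrance and wall conditions. In the coordinates $(x,z)$,
\begin{gather}
\|(h_--\bar h_-,\ \theta_-,\ q_--q_0,\ Y_--z,\ N_--1)\|_{C^2}\le C\sigma,\label{sup1}\\
\|q_-^2-q_0^2-2\sigma(a+q_0Q_I-\dot h)\|_{C^1}\le C\sigma^2.\label{sup2}
\end{gather}
The supersonic part of every solution of \SP\ is the restriction of this flow.
\end{lem}

\begin{proof}
Existence is classical; compare \cite[Lemma 5.1]{FG}. The function $B_-(z)$ is given by the data. The equations \eqref{lag} and $Y_x=\tan\theta$ form a strictly hyperbolic system for $(h,\theta,Y)$, with speeds $0$ and approximately $\pm\mu^{-1/2}$. On each wall, $\theta=0$ determines the incoming characteristic component. On $x=0$ the equations give $h_x=0$, $q^2\theta_x=-Nh_z$ and $\theta_{xx}=0$. By \eqref{data}, the corner compatibility conditions therefore hold up to order two. Such a problem has a unique local $C^2$ solution \cite{LY}.

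The system has the trivial solution $(\bar h_-,0,z)$, and the data are $O(\sigma)$-close to it in $C^2$. Integration along characteristics and Gronwall's inequality give \eqref{sup1}, and with it the continuation to $x=L$. By \eqref{closed}, the relation $Y_z=1/(N\cos\theta)$ propagates from $x=0$. Thus we obtain a solution of \eqref{euler}.

The linearization of \eqref{lag} is
\begin{equation}\label{linsup}
\dot h_z+q_0^2\dot\theta_x=0,\qquad \dot\theta_z-g\dot\theta+\mu q_0^{-2}\dot h_x=0,
\end{equation}
with data $(a,0)$ at $x=0$ and $\dot\theta=0$ on the walls. This is \eqref{wave}. By \eqref{sup1}, the pair $(h_--\bar h_--\sigma\dot h,\ \theta_--\sigma\dot\theta)$ solves \eqref{linsup} with sources and data that are $O(\sigma^2)$ in $C^1$. Hence it is $O(\sigma^2)$ in $C^1$. Now \eqref{sup2} follows from $q_-^2=2(B_--h_-)$ and
\begin{equation}\label{Bminus}
B_-=\tfrac12q_0^2+\bar h_-+\sigma(a+q_0Q_I)+O(\sigma^2)\quad\text{in }C^2[0,1].
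\end{equation}

Finally, consider any solution of \SP. In the unknowns $(h,u,v)$ and the variables $(x,y)$, the system \eqref{euler} is symmetric. Its symbol in a unit direction $\nu$ has the eigenvalues $u_\nu$ and $u_\nu\pm1$. Let $x_*$ be the largest abscissa up to which the two supersonic flows agree in $\overline{\D_-}$, and suppose $x_*<\max\varphi$. Then $u>1$ up to some $x'>x_*$. We apply the $L^2$ energy identity to the difference of the two flows on $\D_-\cap\{x<x''\}$, for $x''\le x'$. The wall terms vanish, and the flux through the front is nonnegative because $u_\nu^->1$. By Gronwall's inequality the flows agree up to $x'$, a contradiction.
\end{proof}

\section{A preliminary: a linear elliptic boundary value problem}

Let $\cQ=(0,1)^2$, with coordinates $(X,z)$, and let $\cT:=W^{1-1/\beta,\beta}(0,1)$ be the trace space \cite{Gr}. Since $\beta>2$, $\cT$ is a Banach algebra of continuous functions. Consider the following problem for two functions $H,\theta$ and a constant $\kappa$:
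\begin{equation}\label{lin}
\begin{gathered}
H_z+\frac{\theta_X}{q_0^2\ell}=f_1,\qquad \theta_z-g\theta-\frac{\mu}{\ell}H_X=f_2\quad\text{in }\cQ,\qquad\theta|_{z=0,1}=0,\\
H(0,z)=f_3(z),\qquad H(1,z)-b\int_0^zH(1,z')\,dz'-\kappa=f_4(z).
\end{gathered}
\end{equation}

\begin{lem}\label{linear}
Let $\delta\le\ell\le L$, $0\le g\le G$ and $0\le b\le Gq_0^2$. For all $f_1,f_2\in L^\beta(\cQ)$ and $f_3,f_4\in\cT$, the problem \eqref{lin} has a unique solution $(H,\theta,\kappa)\in W^{1,\beta}(\cQ)^2\times\mathbb R$. Moreover,
\[
\|(H,\theta)\|_{W^{1,\beta}}+|\kappa|\le C_\delta\big(\|(f_1,f_2)\|_{L^\beta}+\|(f_3,f_4)\|_{\cT}\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: uniqueness.} Let all $f_i=0$. Then $H(1,z)=\kappa e^{bz}$ and $(e^{-gz}\theta)_z=(\mu\ell^{-1}e^{-gz}H)_X$. Integration over $\cQ$ gives $\kappa=0$. There is a function $\Phi\in W^{2,\beta}(\cQ)$ with $\Phi_X=e^{-gz}\theta$ and $\Phi_z=\mu\ell^{-1}e^{-gz}H$. Its tangential derivative vanishes on $\partial\cQ$, so we may take $\Phi=0$ there. The first equation becomes
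\[
\frac\ell\mu(e^{gz}\Phi_z)_z+\frac1{q_0^2\ell}(e^{gz}\Phi_X)_X=0 .
\]
Testing with $\Phi$ gives $\Phi=0$.

\emph{Step 2: existence for $g=b=0$.} Subtract from $H$ the function $\kappa X$ and a $W^{1,\beta}$ extension of $f_3,f_4$. This makes the boundary conditions homogeneous, and we choose $\kappa$ so that the new $f_2$ has mean zero. Extend $f_1$ oddly and $f_2$ evenly in both variables, with period $2$. The system is elliptic with constant coefficients. By the Calder\'on--Zygmund estimate it has a unique periodic $W^{1,\beta}$ solution of mean zero. By uniqueness, $H$ is odd in $X$ and $\theta$ is odd in $z$. Hence the boundary conditions hold.

\emph{Step 3.} The terms containing $g$ and $b$ are compact perturbations. By Step 1 and the Fredholm alternative, the operator is invertible for all parameters. It depends continuously on $(\ell,g,b)$, which range over a compact set, so the bound is uniform.
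\end{proof}

\section{A priori estimates and the approximate position of the shock}

In this section $(U_-,U_+,\varphi)$ is an arbitrary solution of \SP, and we drop the subscript $+$ from the unknowns. We work in the variables $(x,y)$ until \S\ref{sspos}. Set
\[
F:=(H,\theta)\in W^{1,\beta}(\D_+;\mathbb R^2),\qquad J:=\det DF,\qquad\varepsilon:=\frac{\sigma}{d+\sqrt\sigma}.
\]
Then
\begin{equation}\label{eps}
c\sigma\le\varepsilon\le\sqrt\sigma,\qquad \tfrac14\sigma\le\varepsilon(d+\varepsilon)\le\sigma .
\end{equation}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $L^1(\D_+)$ and $L^2(\D_+)$.

\subsection{The boundary values and the Jacobian of $F$}
With $U_-$ evaluated at $(\varphi(y),y)$, define
\begin{align*}
\Gamma_1(\tau,y)&:=\big(h_--\bar h_++2\ln(q_-\cos\tau),\ \theta_-+\Theta(\tau,q_-)\big),& t_1(y)&:=t(y),\\
\Gamma_2(\tau,y)&:=\big(\Hout(y),\ \tau\big),& t_2(y)&:=\theta(L,y).
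\end{align*}
Thus $F=\Gamma_1(t_1(y),y)$ on the front and $F=\Gamma_2(t_2(y),y)$ on the exit.

By \eqref{polar2}, the subsonic part of the polar is an interval $|\tau|<\tau_*(q_-)$, with $c\le\tau_*\le\frac\pi2-c$. On it $s\ge1+c$, and hence $c\le\Theta(\tau,q_-)/\tau\le C$. In particular $|\varphi'|\le C$, and $t_i(0)=t_i(1)=0$ for $i=1,2$.

Write $\Gamma_i=(\Gamma_i^H,\Gamma_i^\theta)$, $k_1=\mu$ and $k_2=1$. For $\tau$ between $0$ and $t_i(y)$, \eqref{sup1} gives
\begin{gather}
|\Gamma_i|\le C(|\tau|+\sigma),\qquad|\tau|\le C(|\Gamma_i^\theta|+\sigma),\qquad|\partial_y\Gamma_i|\le C\sigma,\label{G1}\\
\Gamma_i=(0,k_i\tau)+O(\sigma+\tau^2),\qquad\partial_\tau\Gamma_i=(0,k_i)+O(\sigma+|\tau|).\label{G2}
\end{gather}
Since $\varphi'=\tan(t-\theta_-)$, we can fix $C_0$ so large that $|\Gamma_i(0,y)|\le C_0\sigma$ and that, on the front,
\begin{equation}\label{slope}
|F|\ge C_0\sigma\quad\Longrightarrow\quad\theta\,\varphi'>0\ \text{ and }\ c|F|\le|\varphi'|\le C|F| .
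\end{equation}

By \eqref{natural},
\[
J=(q^{-2}-1)(\partial_eh)^2+q^{-2}(\partial_nh)^2+g\sin\theta\,\partial_eh .
\]
Young's inequality and \eqref{natural} therefore give, for each $\gamma>0$,
\begin{equation}\label{qr}
c_\gamma|DF|^2\le J+C_\gamma\theta^2\qquad\text{a.e. on }\{\gamma\le q^2\le1-\gamma\}.
\end{equation}
For some $\gamma$ depending on the solution, this set is all of $\overline{\D_+}$.

We also need a uniform statement. On the front, $2(B-\bar h_+)=q^2+4\ln\cos t+O(\sigma)$, and $B$ increases with $|t|$ along the polar. Since $B$ is constant on streamlines,
\[
q_0^{-2}-C\sigma\le2(B-\bar h_+)\le1-c\qquad\text{in }\D_+ .
\]
Now $q^2=2(B-\bar h_+)-2H$. Hence there are $\epsilon_0,\gamma>0$, \emph{independent of the solution}, such that \eqref{qr} holds on $\{|F|\le\epsilon_0\}$.

\begin{lem}\label{jac}
Let $\chi\ge0$ be a bounded function on $\mathbb R^2$ which is an increasing limit of nonnegative smooth functions. Then
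\[
\Big|\int_{\D_+}\chi(F)\,J\Big|\le C\sigma\sum_{i=1}^2\int_0^1\Big|\int_0^{t_i(y)}\chi(\Gamma_i(\tau,y))\,d\tau\Big|\,dy+C\sigma^2\sup_{|\cdot|\le C_0\sigma}\chi .
\]
\end{lem}

\begin{proof}
By dominated convergence we may take $\chi$ smooth. The 1-form
\[
\varpi:=-\Big(\int_0^\theta\chi(H,\theta')\,d\theta'\Big)dH
\]
satisfies $d\varpi=\chi\,dH\wedge d\theta$ and vanishes where $\theta=0$.

Suppose first that the $t_i$ and the trace of $F$ are Lipschitz. The integral $\int\chi(F)J$ depends only on this trace, and by Stokes' formula it equals $\int_{\partial\D_+}F^*\varpi$. The walls contribute nothing. On the other two sides we apply Green's formula to $\Gamma_i^*\varpi$, between the curves $\tau=0$ and $\tau=t_i(y)$. This gives
\begin{equation}\label{stokes}
\int_{\D_+}\chi(F)J=\sum_{i=1}^2(-1)^i\Big\{\int_0^1\!\!\int_0^{t_i(y)}\chi(\Gamma_i)\det(\partial_\tau\Gamma_i,\partial_y\Gamma_i)\,d\tau\,dy+\int_{\Gamma_i(0,\cdot)}\varpi\Big\}.
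\end{equation}

In general $t_2\in\cT$. Also $t_1\in\cT$: the trace of $q_+$ is in $\cT$ by \eqref{polar2} and $s=e^{h_+-h_-}$, and $\nu$ is the direction of the nonzero velocity jump. Approximate $t_1$, $t_2$ and the wall traces of $H$, in the trace norm, by smooth functions with the same end values. The resulting boundary maps converge to the trace of $F$ in $W^{1-1/\beta,\beta}(\partial\D_+)$. They are therefore traces of maps which converge to $F$ in $W^{1,\beta}$, and \eqref{stokes} passes to the limit. The lemma now follows from \eqref{G1} and \eqref{G2}.
\end{proof}

\subsection{The nodal set of $\theta$}

\begin{lem}\label{nodal}
There is a constant $C_1\ge C_0$ with the following properties.
\begin{enumerate}
\item[(i)] At every point of $\overline{\D_+}$ where $\theta=0$, we have $|F|\le C_1\sigma$.
\item[(ii)] If $S$ is a connected component of $\D_+\cap\{x=x_0\}$, then $\min_{\overline S}|F|\le C_1\sigma$.
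\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Sigma\subset\mathbb R^2$ be the compact set formed by the disc $\{|\cdot|\le C_0\sigma\}$ and all points $\Gamma_i(\tau,y)$ with $\tau$ between $0$ and $t_i(y)$. By \eqref{G1}, there is $C_1\ge C_0$ such that $|H|\le C_1(|\theta|+\sigma)$ on $\Sigma$.

Suppose that $F(x_0,y_0)=F_0=(H_0,0)$ with $|H_0|>C_1\sigma$. Then $F_0\notin\Sigma$. Choose $0<r<r_1<\operatorname{dist}(F_0,\Sigma)$, and let
\[
\chi=|\cdot-F_0|^{-2}\,\mathbf 1_{\{r<|\cdot-F_0|<r_1\}} .
\]
Lemma \ref{jac} gives $\int\chi(F)J=0$. Also $\chi(F)\theta^2\le1$. By \eqref{qr}, with the $\gamma$ that depends on the solution, $\int\chi(F)|DF|^2$ is bounded independently of $r$.

Let $w:=\ln^+(r_1/|F-F_0|)$. We have shown that the truncations of $w$ have gradients bounded in $L^2$, and they vanish on the exit. Hence $w\in W^{1,2}(\D_+)$. By Trudinger's inequality \cite{T}, $e^{kw}$ is integrable on the Lipschitz domain $\D_+$ for every $k$. But $F$ is H\"older continuous with exponent $\alpha=1-2/\beta$. So $e^{2w/\alpha}$ is at least a positive multiple of $|(x-x_0,y-y_0)|^{-2}$, which is not integrable. This is a contradiction.

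(ii) If an end of $S$ lies on a wall, then (i) applies. Otherwise both ends $y_1<y_2$ lie on the front, and $\varphi<x_0$ between them. Thus $\varphi'(y_1)\le0\le\varphi'(y_2)$. If $|F|>C_1\sigma$ at both ends, then by \eqref{slope} $\theta$ has opposite signs at the two ends. It then vanishes somewhere on $S$, and (i) applies again.
\end{proof}

\subsection{The maximum estimate}

\begin{lem}\label{max}
We have $|F|+|t|+|\varphi'|\le C\varepsilon$ and $\|DF\|_2^2\le C\sigma\varepsilon$.
\end{lem}

\begin{proof}
By \eqref{G2}, $\Gamma_i\cdot\partial_\tau\Gamma_i=k_i^2\tau+O(\sigma+\tau^2)$. In view of \eqref{G1}, we can decrease $\epsilon_0$ and choose $C_2>C_1$ so that
\begin{equation}\label{mono}
C_2\sigma\le|\Gamma_i|\le\epsilon_0\quad\Longrightarrow\quad\operatorname{sgn}(\tau)\,\partial_\tau|\Gamma_i|\ge c .
\end{equation}
For $C_2\sigma\le r<\epsilon_0$ set
\[
\varrho:=\min(|F|,\epsilon_0),\qquad w=w_r:=\ln^+(\varrho/r),\qquad A_r:=\{w_r>0\}.
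\]
Let $w^*(y)$ be the supremum of $w$ on the horizontal section of $\D_+$ at height $y$. Let $w_*(x)$ be its supremum on the vertical section at $x$.

\emph{Step 1: an energy inequality.} Take $\chi=|\cdot|^{-2}\mathbf 1_{\{r<|\cdot|<\epsilon_0\}}$. As $\tau$ runs from $0$ to $t_i(y)$, the function $|\Gamma_i|$ starts below $r$. By \eqref{mono} it crosses each level in $[r,\epsilon_0]$ at most once, and upwards. With $\varrho$ evaluated at the corresponding boundary point, we get
\[
\Big|\int_0^{t_i(y)}\chi(\Gamma_i)\,d\tau\Big|\le C\int_r^{\max(r,\varrho)}\frac{dr'}{r'^2}\le\frac Cr\,w^*(y).
\]
Moreover $|\nabla w|^2\le\chi(F)|DF|^2$ and $\chi(F)\theta^2\le\mathbf 1_{A_r}$. Lemma \ref{jac} and the uniform form of \eqref{qr} yield
\begin{equation}\label{energy}
\|\nabla w\|_2^2\le C|A_r|+C\,\frac\sigma r\int_0^1w^*\,dy .
\end{equation}

\emph{Step 2: Sobolev inequalities, uniform in the shape of $\D_+$.} By Lemma \ref{nodal}(ii), $w$ has a zero on the closure of every component $S$ of every vertical section. Thus $\sum_S\max_{\overline S}w\le\int|w_y|\,dy$ for almost every $x$. It follows that
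\begin{equation}\label{poinc}
\|w\|_1\le\int w_*\,dx\le\|w_y\|_1 .
\end{equation}
A point of the front with $0<y<1$ and $\varphi'(y)\ne0$ is an end of such a component. By \eqref{slope}, $|\varphi'|\ge cr$ at the points of the front where $w>0$. The area formula for $\varphi$ therefore gives
\[
cr\int_0^1w(\varphi(y),y)\,dy\le\int_0^1w(\varphi(y),y)\,|\varphi'(y)|\,dy\le2\|w_y\|_1 .
\]
Each horizontal section is an interval of length at least $d$. Hence
\[
w^*(y)\le\min\Big\{w(\varphi(y),y),\ \frac1d\int w\,dx\Big\}+\int|w_x|\,dx .
\]
We combine these bounds and use $w(x,y)^2\le w^*(y)w_*(x)$, as in Gagliardo's proof of the Sobolev inequality. This gives
\begin{equation}\label{sob}
\int_0^1w^*\,dy\le\frac{C}{d+r}\|\nabla w\|_1,\qquad\|w\|_2^2\le\frac C{d+r}\|\nabla w\|_1^2 .
\end{equation}

\emph{Step 3: the level sets.} By \eqref{eps} we can fix $C_3$ so that $r_0:=C_3\varepsilon$ satisfies $r_0\ge C_2\sigma$ and $r_0(d+r_0)\ge\sigma$. For $r\ge r_0$, \eqref{energy} and \eqref{sob} give
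\[
\|\nabla w\|_2^2\le C|A_r|+C|A_r|^{1/2}\|\nabla w\|_2 .
\]
Hence $\|\nabla w\|_1\le|A_r|^{1/2}\|\nabla w\|_2\le C|A_r|$.

Let $M:=\max\varrho$, and suppose that $M>er_0$. On $[\ln r_0,\ln M)$ the function $I(k):=\|w_{e^k}\|_1$ is positive and Lipschitz, with $-I'(k)=|A_{e^k}|$ almost everywhere. From \eqref{poinc}, \eqref{sob} and $\|w\|_1\le|A_r|^{1/2}\|w\|_2$ we obtain
\begin{equation}\label{ode}
-I'\ge cI,\qquad -I'\ge c\,(d+e^k)^{1/3}I^{2/3}.
\end{equation}
On the front $|\varphi'|\le C\min(1,|F|+\sigma)\le CM$, so $|\D_+|\le C(d+M)$. Thus $I(\ln r_0)\le C|A_{r_0}|\le C(d+M)$. Integrate the first inequality in \eqref{ode} over $[\ln r_0,\ln M-1]$, and the second over $[\ln M-1,\ln M)$. We find
\[
c\,(d+M)\le I(\ln M-1)\le C\,(d+M)\,(r_0/M)^{c}.
\]
In all cases, therefore, $M\le C\varepsilon\le C\sqrt\sigma<\epsilon_0$. So $\varrho=|F|$, and the first assertion follows.

\emph{Step 4.} Now \eqref{qr} holds uniformly in all of $\D_+$. Lemma \ref{jac} with $\chi=1$ and \eqref{eps} give
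\[
\|DF\|_2^2\le C\big(\sigma\varepsilon+\sigma^2+\varepsilon^2(d+\varepsilon)\big)\le C\sigma\varepsilon. \qedhere
\]
\end{proof}

\subsection{The position of the shock}\label{sspos}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\xi=\varphi(0)$, and use the coordinates $(x,z)$. By Lemma \ref{max}, $\psi-\xi$ and $Y-z$ are $O(\varepsilon)$, while $t^2$ and $\theta^2$ are $O(\sigma)$. By \eqref{sup2} and \eqref{eps},
\[
s=q_0^2+2\sigma\big(a+q_0Q_I-\dot h(\xi,\cdot)\big)-q_0^2t^2+O(\sigma\varepsilon),\qquad
H(L,\cdot)=\sigma\frac{P_O}{\bar p_+}+O(\sigma\varepsilon).
\]
In particular $B$ differs from its background value by $O(\sigma)$, so that $|U_+-\bar U_+|\le C\varepsilon$.

Insert these expansions and \eqref{Bminus} into \eqref{uexit}, and use $\Lambda'(q_0^2)=\mu^2/(2q_0^4)$. The coefficient of $\sigma$ is
\[
q_0\Big\{a+q_0Q_I-\frac{\mu^2}{q_0^4}\big(a+q_0Q_I-\dot h\big)-\frac{P_O}{\bar p_+}\Big\}=V,
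\]
and we obtain
\begin{equation}\label{uexp}
u(L,z)=q_0^{-1}+\sigma V(\xi,z)+\frac{\mu^2t^2-\theta(L,z)^2}{2q_0}+O(\sigma\varepsilon).
\end{equation}

When the shock is near the exit, each of the two squares is only known to be $O(\sigma)$. Their difference is smaller. Indeed, $\mu t=\theta(\psi(z),z)+O(\sigma)$ by \eqref{G2}. The subsonic streamlines have length at most $C(d+\varepsilon)$, and $c\le Y_z\le C$. The Cauchy--Schwarz inequality, Lemma \ref{max} and \eqref{eps} give
\[
\int_0^1|\theta(L,z)-\theta(\psi(z),z)|^2dz\le C(d+\varepsilon)\|DF\|_2^2\le C\sigma^2 .
\]
Hence $\|\mu^2t^2-\theta(L,\cdot)^2\|_{L^2(0,1)}\le C\sigma\varepsilon$.

At the exit $p\,dy=(m/u)\,dz$, and $m/u=\bar p_+(z)+O(\sigma)$. By \eqref{identity} and \eqref{uexp},
\[
\sigma^2\cP=\int_0^1\frac mu\big(u-q_0^{-1}\big)^2(L,z)\,dz=\sigma^2\big(\cR(\xi)+O(\varepsilon)\big).\qedhere
\]
\end{proof}

\section{The nonlinear iteration scheme}

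From now on constants may depend on $\delta\in(0,L/2)$, and $\xi\in[\delta,L-\delta]$. We look for a flow with $\varphi(0)=\xi$ and exit pressure $e^\kappa\Pout$, where the constant $\kappa$ is one of the unknowns.

\subsection{The problem in a fixed domain}
Let $\mathcal X$ be the Banach space of all
\[
W=(H,\theta,\kappa,\zeta)\in W^{1,\beta}(\cQ)^2\times\mathbb R\times C^1[0,1]\quad\text{with}\quad\theta|_{z=0,1}=0,\quad\zeta(0)=0 .
\]
Denote its norm by $\|W\|$. We also use the weaker norm
\[
|W|_0:=\|(H,\theta)\|_{C^0}+|\kappa|+\|\zeta\|_{C^1}\le C\|W\|.
\]
Let $|W|_0\le\epsilon_1$, with $\epsilon_1$ small. Put $\psi=\xi+\zeta$, and identify $\cQ$ with $\Omega_+=\{\psi(z)<x<L,\ 0<z<1\}$ through $x=\psi+X(L-\psi)$. The derivatives $\partial_x$ and $\partial_z$ become
\[
\frac1{L-\psi}\,\partial_X\qquad\text{and}\qquad\partial_z-\frac{(1-X)\zeta'}{L-\psi}\,\partial_X .
\]
Evaluate the supersonic quantities at $(\psi(z),z)$. Let $t(z)$ be the small solution of $\Theta(t,q_-)=\theta|_{X=0}-\theta_-$. By \eqref{polar2}, it is a smooth function of $\theta|_{X=0}-\theta_-$ and $q_-$. Define
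\[
s=q_-^2\cos^2t,\qquad B=B_--\Lambda(s),\qquad h=\bar h_++H,\qquad q=\sqrt{2(B-h)},
\]
\[
Y=Y_-+(L-\psi)\int_0^X\tan\theta\,dX',\qquad N=\frac{qe^{h-gY}}m .
\]
We have to solve $\cE(W,\xi)=0$, where $\cE_1,\cE_2$ are given by \eqref{lag} and
\begin{gather*}
\cE_3:=H|_{X=0}+\bar h_+-h_--\ln s,\qquad \cE_4:=\big(H-\Hout(Y)\big)\big|_{X=1}-\kappa,\\
\cE_5:=\zeta'-\frac{\sin(t-\theta_-)}{N_-\cos t}.
\end{gather*}
The map $\cE$ takes values in $\mathcal Y:=L^\beta(\cQ)^2\times\cT^2\times C^0[0,1]$.

Let $\cL_\xi W$ consist of the four left sides in \eqref{lin} that correspond to $f_1,\dots,f_4$, with $\ell=L-\xi$ and $b=0$, and of $\zeta'-\mu^{-1}\theta|_{X=0}$. By Lemma \ref{linear}, $\cL_\xi:\mathcal X\to\mathcal Y$ has a uniformly bounded inverse. Put $\cN(W,\xi):=\cL_\xi W-\cE(W,\xi)$. The iteration map is $W\mapsto\cL_\xi^{-1}\cN(W,\xi)$.

\subsection{Contractiveness of the scheme}

\begin{lem}\label{nonlin}
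There is $C_*$ such that, for $|W|_0\le\epsilon_1$,
\begin{equation}\label{tame}
\|\cL_\xi^{-1}\cN(W,\xi)\|\le C_*\sigma+C_*(\sigma+|W|_0)\|W\| .
\end{equation}
If $\|W_1\|,\|W_2\|\le2C_*\sigma$, then
\begin{equation}\label{lip}
\|\cN(W_1,\xi_1)-\cN(W_2,\xi_2)\|_{\mathcal Y}\le C\sigma\big(\|W_1-W_2\|+|\xi_1-\xi_2|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\hat U(z)$ be the vector in \eqref{sup1}, evaluated at $(\psi(z),z)$. Then
\begin{equation}\label{hatU}
\|\hat U\|_{C^1}\le C\sigma,\qquad\|\hat U_1-\hat U_2\|_{C^1}\le C\sigma\|\psi_1-\psi_2\|_{C^1}.
\end{equation}
It follows that $t$, $q-q_0^{-1}$, $Y-z$ and $N-1$ are $O(\sigma+|W|_0)$ in $C^0$. They are Lipschitz functions of $(W,\xi)$ with values in $C^0$. We now check both bounds for each component of $\cN$.

Apart from the term $g(\sin\theta-\theta)$, the components $\cN_1$ and $\cN_2$ are sums of products of a coefficient with a first derivative of $H$ or $\theta$. Each coefficient is $O(\sigma+|W|_0)$ and is Lipschitz with values in $C^0$. This gives both bounds in $L^\beta$.

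Next, $\cN_3=(h_--\bar h_-)+2\ln(q_-/q_0)+2\ln\cos t$. The first two terms are controlled by \eqref{hatU}. We have $\|t\|_\cT\le C(\sigma+\|W\|)$, and $t$ is Lipschitz with values in $\cT$ on the ball. The definition of the norm of $\cT$ by difference quotients gives
\begin{gather*}
\|\ln\cos t\|_\cT\le C\|t\|_{C^0}\|t\|_\cT,\\
\|\ln\cos t-\ln\cos\tilde t\|_\cT\le C(\|t\|_\cT+\|\tilde t\|_\cT)\|t-\tilde t\|_\cT .
\end{gather*}

Further, $\cN_4=\Hout(Y|_{X=1})$. In $W^{1,\beta}(0,1)\subset\cT$, the function $Y|_{X=1}$ has norm at most $C(1+\|W\|)$ and is Lipschitz in $(W,\xi)$ on the ball. Both bounds follow from $\|\Hout\|_{C^2}\le C\sigma$.

Finally, $\cN_5$ is a smooth function of $(\theta|_{X=0},\hat U)$. It vanishes at the origin, together with its derivative in the first argument. Both bounds follow from \eqref{hatU}.
\end{proof}

\begin{lem}\label{family}
Let $\sigma\le\sigma_\delta$. For every $\xi\in[\delta,L-\delta]$ there is exactly one $W(\xi)$ with $\|W(\xi)\|\le2C_*\sigma$ and $\cE(W(\xi),\xi)=0$. It has the following properties.
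\begin{enumerate}
\item[(i)] $\|W(\xi_1)-W(\xi_2)\|\le C\sigma|\xi_1-\xi_2|$.
\item[(ii)] $W(\xi)$ defines a solution of \SP\ with exit pressure $e^{\kappa(\xi)}\Pout$. It satisfies $\varphi(0)=\xi$ and \eqref{small}.
\item[(iii)] If \SP\ has a solution with $\varphi(0)=\xi$, then $\kappa(\xi)=0$ and this solution is the one in {\rm(ii)}.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{nonlin}, the iteration map is a contraction of the ball $\|W\|\le2C_*\sigma$. Property (i) follows from \eqref{lip} and $\|\cL_{\xi_1}-\cL_{\xi_2}\|\le C|\xi_1-\xi_2|$.

(ii) We must recover the second relation in \eqref{Y}. By \eqref{closed}, the continuous form $\tan\theta\,dx+(N\cos\theta)^{-1}dz$ is closed in $\Omega_+$. It has a potential $\tilde Y\in C^1(\overline{\Omega_+})$, and $\tilde Y-Y$ depends only on $z$.

Put $\omega=\theta_--t$. On the front $Y=Y_-$ and \eqref{polar} holds. Hence $j:=N\cos(\theta-\omega)$ takes the same value on both sides, and $\psi'=-j^{-1}\sin\omega$. On either side, therefore,
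\[
\psi'\tan\theta+\frac1{N\cos\theta}=\frac{\cos(\theta-\omega)-\sin\theta\sin\omega}{j\cos\theta}=\frac{\cos\omega}j .
\]
So $\tilde Y$ and $Y_-$ have the same derivative along the front, and $\tilde Y-Y$ is constant. This proves \eqref{Y}.

Since $Y=0$ on $z=0$ and $Y=1$ on $z=1$, the map $(x,z)\mapsto(x,Y)$ is a $C^1$ diffeomorphism onto the part of the nozzle behind a front of slope $\varphi'=-\tan\omega$. By Section 2, \eqref{euler} and \eqref{RH} hold. The boundary conditions and \eqref{small} hold by construction.

(iii) By Theorem \ref{thmA}, $|\varphi'|\le C\sqrt\sigma$, and so $d\ge\delta/2$. By Section 2, the solution defines an element $W\in\mathcal X$ with $\kappa=0$ and $\cE(W,\xi)=0$. Lemma \ref{max} gives $|W|_0\le C\sigma$. The last term in \eqref{tame} can now be absorbed, and $\|W\|\le2C_*\sigma$. Thus $W=W(\xi)$.
\end{proof}

\section{Determination of the shock position}

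By Lemma \ref{family}, the solutions of \SP\ with $\varphi(0)\in[\delta,L-\delta]$ correspond one-to-one to the zeros of $\kappa$.

Let $O_\xi(\sigma^k)$ denote a function of $\xi\in[\delta,L-\delta]$, with values in $\mathbb R$ or $C^0[0,1]$, whose supremum and Lipschitz constant are both at most $C\sigma^k$. By Lemma \ref{family}(i), the quantities $\kappa$, $\zeta$, $t$, and the exit values of $H$, $\theta$ and $Y-z$, are $O_\xi(\sigma)$. By \eqref{sup1},
\[
q_-(\xi+\zeta,z)-q_-(\xi,z)=\zeta\int_0^1\partial_xq_-(\xi+\tau\zeta,z)\,d\tau=O_\xi(\sigma^2).
\]
In the same way $\Hout(Y)=\sigma(P_O/\bar p_+)(z)+O_\xi(\sigma^2)$ at the exit. Put
\[
\Pi(z):=\big(H-\Hout(Y)\big)(L,z)=\ln(p/\Pout).
\]
Using \eqref{sup2} and \eqref{Bminus}, we expand \eqref{uexit} as in \S\ref{sspos} and obtain
\begin{equation}\label{uexp2}
u(L,z)=q_0^{-1}+\sigma V(\xi,z)-q_0\Pi(z)+O_\xi(\sigma^2).
\end{equation}

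\begin{proof}[Proof of Theorem \ref{thmB}]
If $|\cP|>\max\cR+1$, there are no roots and, by Theorem \ref{thmA}, no solutions. So let $|\cP|\le C$. Here $\Pi=\kappa$, and \eqref{identity} reads
\begin{equation}\label{kappa0}
c_*(e^{\kappa}-1)=\sigma^2\cP-\int_0^1\frac mu\big(u-q_0^{-1}\big)^2(L,z)\,dz,\qquad c_*:=\frac\mu{q_0^2}\int_0^1\Pout\,dy\ge c .
\end{equation}
By \eqref{uexp2}, $u-q_0^{-1}=O_\xi(\sigma)$ and $m/u=\bar p_++O_\xi(\sigma)$. Hence $\kappa=O_\xi(\sigma^2)$. We put this back into \eqref{uexp2} and \eqref{kappa0}, and find
\begin{equation}\label{kappa}
c_*\big(e^{\kappa(\xi)}-1\big)=\sigma^2\big(\cP-\cR(\xi)+O_\xi(\sigma)\big).
\end{equation}

(i) Since $|\cR'|\le C$, there is $\delta'>0$ depending on $\delta$, and there are $\xi_1,\xi_2\in[\delta',L-\delta']$, such that
\[
\cR(\xi_1)+\delta/2\le\cP\le\cR(\xi_2)-\delta/2 .
\]
Use \eqref{kappa} with $\delta'$ in place of $\delta$. For small $\sigma$ we get $\kappa(\xi_1)>0>\kappa(\xi_2)$. So $\kappa$ has a zero, which gives the solution.

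(ii) By \eqref{nondeg}, the set $\{|\cR-\cP|\le\delta\}$ is a finite union of disjoint closed intervals in $[\delta,L-\delta]$. On each of them, $\cR-\cP$ runs monotonically between $-\delta$ and $\delta$, with slope at least $\delta$ in absolute value. Each interval thus contains exactly one root $\bar\xi$.

For small $\sigma$, the right side of \eqref{kappa} is also strictly monotone on each interval and changes sign there. So $\kappa$ has exactly one zero in the interval, at distance $O(\sigma)$ from $\bar\xi$. Finally, Theorem \ref{thmA} shows that every solution of \SP\ satisfies $|\cR(\varphi(0))-\cP|\le C\sqrt\sigma\le\delta$. Its foot $\varphi(0)$ therefore lies in one of these intervals, and Lemma \ref{family} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By \eqref{P}, $\cP=-\mu g\sigma^{-1}\int_0^1P_E\,dy$. By Theorem \ref{thmA}, a solution can exist only if $|\cP|\le C$.

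(ii) Here $V=\mu^2q_0^{-3}(\dot h-a)-\sigma q_0P_E/\bar p_-$, and $\dot h=a_0e_0+\sum_{n\ge1}a_n\cos(\lambda_nx)\,e_n$. Parseval's identity gives $\|\cR-\cR_0\|_{C^1}=O(\sigma)$. Also $\min\cR_0=\cR_0(0)=0$ and $\cR_0'(0)=0$. So if $\cP\ne\cR_0(L)$ is a regular value of $\cR_0$, then \eqref{nondeg} holds for some fixed $\delta$ and all small $\sigma$. All assertions now follow from Theorems \ref{thmA} and \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The condition \eqref{exitsharp} is a linear differential equation for $p-\Pout$. It is equivalent to
\[
(p-\Pout)(y)=g\int_0^ye^{-g(y-y')}\,p\,(1-q_0u)(L,y')\,dy' .
\]
We divide by $\bar p_+(y)$ and insert the constant $\kappa$. In Section 5 we accordingly replace $\cE_4$ by
\[
\cE_4^\sharp:=\Big\{e^H-e^{\kappa+\Hout(Y)}-\frac{g}{p_0q_0^2}\int_0^ze^{gY}m\,\big(u^{-1}-q_0\big)\,dz'\Big\}\Big|_{X=1},
\]
and we take $b=gq_0^2$ in $\cL_\xi$. The fourth component of $\cN$ becomes
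\[
-(e^H-1-H)+\big(e^{\kappa+\Hout(Y)}-1-\kappa\big)+g\int_0^z\Big\{\frac{e^{gY}m}{p_0q_0^2}\big(u^{-1}-q_0\big)-q_0^2H\Big\}dz' .
\]
The first two terms are estimated like $\cN_3$ and $\cN_4$. For the integral, let $\bar B_+$ be the background value of $B$. We have $e^{gY}m=p_0q_0+O(\sigma+|W|_0)$. Also $u^{-1}-q_0=q_0^3\big(H-(B-\bar B_+)\big)$, up to terms quadratic in $(H,\theta,B-\bar B_+)$. Here $B-\bar B_+=O(\sigma+|W|_0^2)$, with Lipschitz constant $O(\sigma)$ on the ball. So the integral obeys both bounds of Lemma \ref{nonlin}, even in $C^1[0,1]$.

As in Lemma \ref{family}(i),(ii), we obtain a Lipschitz family $W(\xi)=O(\sigma)$ of flows. They satisfy \eqref{uexp2}, and they satisfy \eqref{exitsharp} whenever $\kappa(\xi)=0$.

By \eqref{uexp2}, the equation $\cE^\sharp_4=0$ gives $\Pi=\kappa-gq_0\int_0^z(\sigma V-q_0\Pi)\,dz'+O(\sigma^2)$. Solving this Volterra equation, we get
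\[
\Pi(z)=\kappa e^{gq_0^2z}-g\sigma q_0\int_0^ze^{gq_0^2(z-z')}V(\xi,z')\,dz'+O(\sigma^2).
\]
The identity \eqref{identity} gives $\sigma^2\cP=\mu q_0^{-2}\int_0^1\bar p_+\Pi\,dz+O(\sigma^2)$. Therefore
\[
\kappa(\xi)\,\mu p_0\int_0^1e^{g\mu z}dz=g\sigma\big(\cP^\sharp-\cR^\sharp(\xi)+O(\sigma/g)\big).
\]
If $\sigma\le c_\delta g$, then $\kappa$ changes sign, as in the proof of Theorem \ref{thmB}(i). Any zero of $\kappa$ gives the required solution.
\end{proof}

\begin{rem}\label{remlimit}
Take the data \eqref{FGdata}, with the normalization $p_0q_0=1$ of \cite{FG}. Then $V=\mu^2q_0^{-3}(\dot h-a)+O(g)$. By \eqref{linsup},
\[
\int_0^y(\dot h-a)(\xi,y')\,dy'=-\frac{q_0^2}{\mu}\int_0^\xi\dot\theta(x,y)\,dx+O(g).
\]
In the notation of \cite{FG}, we thus have
\[
\cR^\sharp(\xi)=p_0\mu^2\int_0^1\!\!\int_0^\xi\dot\theta\,dx\,dy+O(g)=-p_0\cR^\natural_{g\sigma}(\xi)+O(g),\qquad\cP^\sharp=-p_0\cP^\natural_{g\sigma}.
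\]
So the position equation of \cite{FG} is the limit of $\cR^\sharp=\cP^\sharp$ as $g\to0$. Its dependence on $\xi$ comes entirely from the integral term in \eqref{exitsharp}.
\end{rem}

\end{document}
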